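\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\jac}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mon}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\inner}{\mathbin{\lrcorner}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rk}{rk}
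\DeclareMathOperator{\ad}{ad}

\title{Weighted and Nonlinear Heisenberg-Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Heisenberg-Poisson manifold of $(M,\Pi)$ is the total space of the family $\hbar\Pi$. Hawkins proved that it has a symplectic groupoid exactly when $M$ has a contact groupoid, and constructed the first from the second. I extend both statements to $\hbar^k\Pi$ on the deformation space of an arbitrary weighting of order $r\leq k$, and likewise for Jacobi manifolds. The range $k\geq r$ is optimal.

I then consider nonlinear families. Every compact symplectic manifold, rational or not, has an integrable deformation, and the least number of parameters needed is the rank of its group of spherical periods (or one, if that group is zero). For generically nondegenerate Poisson structures of finite type, a single nonlinear parameter does no better than a linear one. In corank one it does better, even for compact manifolds, and integrability of a family can be a Diophantine condition.
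\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A deformation quantization of a Poisson manifold $(M,\Pi)$ is a family of algebras indexed by $\hbar$, so it is natural to construct one from a family of Poisson structures. The simplest family is $\hbar\Pi$. Its total space, $M\times\R$, is Weinstein's \emph{Heisenberg-Poisson manifold} $\Hei(M,\Pi)$ \cite{wei}.

Hawkins \cite{haw} proposed quantizing this total space all at once, so that the allowed values of $\hbar$ are selected by Bohr-Sommerfeld conditions. That requires a symplectic groupoid, and his main result supplies one. He shows that $\Hei(M,\Pi)$ is integrable if and only if $M$ has a contact groupoid $\jac$, and that a double explosion of $\jac$ along its units then integrates it \cite[Thms.~2.2, 2.10, A.3]{haw}.

This result treats one particular family, and its hypothesis excludes manifolds as simple as a product of two spheres with incommensurable areas. The purpose of this paper is to find out how far the criterion and the construction extend.

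I first allow the coordinates of $M$ to be rescaled along with the Poisson structure. The data for this is a \emph{weighting} of $M$ along a submanifold; its \emph{order}, $r$, is the largest weight. Whenever $\hbar^k\Pi$ extends smoothly to the associated deformation space, it defines a Poisson manifold $\Hei_k(M)$. I will show that
\[
\Hei_k(M)\text{ is integrable}\iff M\text{ has a contact groupoid}
\]
for every weighting and every such $k\geq \max(r,1)$ (Theorem~\ref{Criterion}). The symplectic groupoid is a weighted explosion of $\jac$, for which I give explicit charts (Theorem~\ref{Construction}). All of this holds for Jacobi manifolds too, and Hawkins' theorems are the case $r=0$, $k=1$. The equivalence fails for every pair $1\leq k<r$ (Theorem~\ref{Sharp}), although it holds without restriction on $k$ when $\Pi$ is generically nondegenerate.

The weighted theorem also applies to nonlinear families, because these occur as slices of deformation spaces. Let $\mu(M,\Pi)$ be the least number of parameters in an integrable family of Poisson structures that contains a curve $\hbar\Pi+O(\hbar^2)$. Hawkins' theorem gives $\mu=1$ when there is a contact groupoid. One might hope for the converse, or at least that $\mu$ is finite whenever $M$ is compact. I prove the following.
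\begin{itemize}
\item For a compact, connected symplectic manifold with group of spherical periods $\Per$, $\mu=\max(1,\rk\Per)$ (Theorem~\ref{Count}). This follows from a criterion for compact Poisson manifolds that involves only their null-homologous spheres (Theorem~\ref{Gauge}).
\item The converse holds for generically nondegenerate structures of finite type (Corollary~\ref{Corank zero}).
\item The converse fails for a compact, real analytic structure of generic corank one (Theorem~\ref{Corank one}).
\item There is a compact Poisson manifold with $\mu=\infty$ (Theorem~\ref{Infinite}).
\end{itemize}
I do not characterize all Poisson manifolds with $\mu=1$, and I do not construct any C*-algebras here.

Several ingredients are due to others. Weightings and their deformation spaces were developed by Loizides and Meinrenken \cite{l-m}, following Melrose, and weighted degenerations of Poisson structures appear in \cite{lmpz}. Debord and Skandalis \cite{d-s} deform a Lie groupoid to the normal cone of a subgroupoid. Hudson \cite{hud} extended this to multiplicative weightings, and integrated these along wide subgroupoids; see also \cite{loi}. The subgroupoid needed below is in general neither wide nor embedded, so I construct the explosion directly. The idea of testing integrability on a dense set goes back to Debord \cite{deb} and to Crainic and Fernandes \cite[\S5]{c-f1}; compare also \cite{zam}. Adding central directions to separate monodromies is suggested in \cite[\S5.2]{haw}, and was carried out for transitive Lie algebroids by Androulidakis and Antonini \cite{a-a}.

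\subsection{Background}
I use the conventions of \cite{haw}. A Lie groupoid need not be Hausdorff, but its base and its source fibers are. Integrating groupoids are $\s$-connected, and the target map is the Poisson (or Jacobi) map.

An integrable Lie algebroid has an $\s$-simply connected groupoid, homomorphisms integrate uniquely on this groupoid, and subalgebroids of integrable algebroids are integrable \cite{m-m}. For the cotangent algebroid of a Poisson manifold, the $\s$-simply connected groupoid is symplectic \cite{m-x}, and it maps onto any other integrating symplectic groupoid by a symplectic local diffeomorphism.

\begin{definition}
A \emph{Jacobi manifold} $(M,\Lambda,R)$ has a bivector field $\Lambda$ and a vector field $R$ such that
\[
\{f,g\}=\Lambda(df,dg)+f\,Rg-g\,Rf
\]
is a Lie bracket. Its \emph{Jacobi algebroid} is $J^1M=T^*M\oplus\R$. Writing $j^1f=(df,f)$, this is determined by $[j^1f,j^1g]=j^1\{f,g\}$ and $\#j^1f=\#_\Lambda df+fR$.

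A \emph{contact groupoid} is a Lie groupoid $\jac$ with a contact form $\theta$ and a function $\rho$ such that $\m^*\theta=\pr_1^*\theta+\pr_1^*(e^\rho)\pr_2^*\theta$.
\end{definition}
A Poisson manifold is the case $R=0$. Then $J^1M$ is a central extension of $T^*M$, with cocycle $-\Pi$.

Crainic and Zhu \cite[Thm.~1]{c-z} showed that three conditions are equivalent: $M$ is integrated by a contact groupoid; $J^1M$ is integrable; the Poissonization $(M\times\R,\,e^{-s}[\Lambda+\partial_s\wedge R])$ is an integrable Poisson manifold. I then call $M$ \emph{contact integrable}.

Let $A$ be a Lie algebroid, $\g_x=\ker\#_x$, and $L$ the orbit through $x$. Crainic and Fernandes \cite{c-f1} define a natural homomorphism $\partial$ from $\pi_2(L,x)$ to the center of the simply connected group of $\g_x$. The constant $A$-path at $v\in\g_x$ is null-homotopic if and only if $\exp v$ is in the image of $\partial$. The \emph{monodromy group} $\mon_x(A)$ consists of the central $v\in\g_x$ with this property. Centrality is automatic when $\lVert\ad_v\rVert<2\pi$, because $e^{\ad_v}=1$. I need three more facts.
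\begin{enumerate}
\item[(M1)] $A$ is integrable if and only if its monodromy groups are locally uniformly discrete. That is, near each point their nonzero elements are bounded away from $0$ \cite[Thm.~4.1]{c-f1}.
\item[(M2)] The homotopy classes of $A$-paths are the leaves of a foliation of finite codimension on the Banach manifold of $A$-paths. Near the zero section, the geodesic map of any local connection is a transversal, of complementary dimension, to this foliation \cite[\S4]{c-f1}.
\item[(M3)] Let $\omega(s)$, $s\in S$, be a smooth family of symplectic forms on a connected manifold $L$. The monodromy group of the Poisson manifold $L\times S$ at $(x,s)$ consists of the differentials $da_\gamma(s)$, where $a_\gamma(s)=\int_\gamma\omega(s)$ and $\gamma\in\pi_2(L,x)$ \cite{c-f2}.
\end{enumerate}

\subsection{Other notation}
I write $\R_*=\R\smallsetminus\{0\}$. For a connected symplectic manifold $(L,\Omega)$, $\Per(L)=\{\int_\gamma\Omega\mid\gamma\in\pi_2(L)\}$, and $\rk$ is the rank of an abelian group. The symbol $\epsilon$ denotes an area form of total area $1$ on $S^2$, and $\epsilon_1,\epsilon_2$ are its pullbacks to $S^2\times S^2$. On a groupoid, $\hbar$ means $\hbar\circ\t$. Norms on vector bundles are arbitrary, since all estimates are local.

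\subsection{Outline}
In Section~\ref{Weighted}, I define weighted Heisenberg-Poisson manifolds, prove the integrability criterion, and construct the symplectic groupoid. Section~\ref{Examples} contains examples and shows that the range of $k$ is optimal. In Section~\ref{Other}, I turn to nonlinear families with one or several parameters.

\section{Weighted Heisenberg-Poisson manifolds}
\label{Weighted}
\subsection{Explosions}
The definitions and facts preceding Lemma~\ref{Zoom} are from \cite{l-m}.

Assign integer weights $w_i\geq0$ to coordinates $x_1,\dots,x_n$. A function has \emph{degree at least $j$} if it lies locally in the ideal generated by the monomials of total weight at least $j$.
\begin{definition}
A \emph{weighting} of $M$ is given by an atlas of weighted charts that agree on the degrees of functions. The coordinates of positive weight cut out a closed submanifold $N$. The \emph{order}, $r$, is the largest weight in a chart meeting $N$.
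\end{definition}
Write $\hbar^wx=(\hbar^{w_1}x_1,\dots,\hbar^{w_n}x_n)$. The \emph{explosion} of a weighted chart $U\subseteq\R^n$ is
\[
\EE(U)=\{(x',\hbar)\in\R^{n+1}\mid \hbar^wx'\in U\},\qquad \Pr(x',\hbar)=\hbar^wx' .
\]
These glue to a manifold $\EE(M)$, the weighted deformation space. The map $(\Pr,\hbar)$ identifies its $\hbar\neq0$ part with $M\times\R_*$. A function $f$ has degree at least $j$ if and only if $\hbar^{-j}\Pr^*f$ is smooth. The \emph{zoom action} of $u\in\R_*$ is
\[
\kappa_u(x',\hbar)=(u^wx',u^{-1}\hbar),
\]
and $\Pr\circ\kappa_u=\Pr$. I identify $N$ with the fixed points of this action.

The trivial weighting has $N=M$ and $\EE(M)=M\times\R$. The explosive triples of \cite{haw} are the weightings of order at most $2$.

\begin{lem}
\label{Zoom}
Give the coordinates of $\R^l$ nonnegative weights. Let $p$ be a point whose coordinates of positive weight vanish, and let $W$ be a neighborhood of $(p,0)$ in $\R^{l+1}$. Then $p$ has a neighborhood $V$ such that any two points of $\EE(V)$ with the same value of $\hbar$ are carried into $W$ by a single $\kappa_u$.
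\end{lem}
\begin{proof}
Choose $0<\delta<1$ so that $W$ contains the closed cube of radius $\delta$ about $(p,0)$. Let $V=\{\abs{z_i-p_i}<\delta^{1+w_i}\}$. For $\hbar\neq0$, take $u=\hbar/\delta$. For $\hbar=0$, take $u$ small.
\end{proof}

\subsection{Heisenberg and Jacobi}
Let $(M,\Lambda,R)$ be a Jacobi manifold with a weighting of order $r$, and let $k\geq1$ be an integer. On $M\times\R_*$, define
\[
\pi=\hbar^k\left(\Lambda-\tfrac1k\,\hbar\,\partial_\hbar\wedge R\right).
\]
This is Poisson, because
\begin{equation}
\label{homogeneous}
\{\hbar^{-k}f,\hbar^{-k}g\}_\pi=\hbar^{-k}\{f,g\}
\end{equation}
for $f,g\in C^\infty(M)$. Its $\hbar>0$ part is the Poissonization, with $\hbar^k=e^{-s}$.
\begin{definition}
The integer $k$ is \emph{admissible} if $\pi$ extends smoothly to $\EE(M)$. The \emph{weighted Heisenberg-Poisson manifold} is then $\Hei_k(M)=(\EE(M),\pi)$.
\end{definition}
Define a bundle map $\chi:T^*(M\times\R_*)\to J^1M$ by $\chi\bigl(d[\hbar^{-k}f]\bigr)=j^1f$. It is fiberwise bijective. It intertwines the anchors and, by \eqref{homogeneous}, the brackets. So it is a homomorphism, and it presents $T^*(M\times\R_*)$ as the algebroid of an action of $J^1M$ on $M\times\R_*$. This action commutes with rescaling $\hbar$.

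In a weighted chart, define a frame of $J^1M$ and a second set of weights by
\[
e_i=\left(dx_i,\tfrac{w_i}{k}x_i\right),\quad e_0=\left(0,-\tfrac1k\right),\qquad d_i=k-w_i,\quad d_0=k+1 .
\]
\begin{lem}
\label{Frame}
In the coordinates $(x',\hbar)$,
\begin{equation}
\label{chi}
\chi(dx'_i)=\hbar^{d_i}e_i,\qquad \chi(d\hbar)=\hbar^{d_0}e_0 .
\end{equation}
If $k\geq r$, then $k$ is admissible if and only if each $\Lambda^{ij}$ has degree at least $w_i+w_j-k$. In that case, $\{\hbar=0\}$ is a union of symplectic leaves, and $\chi$ extends to a homomorphism $T^*\Hei_k(M)\to J^1M$.
\end{lem}
\begin{proof}
The definition gives $\chi(dx_i)=(\hbar^kdx_i,0)$ and $\chi(d\hbar)=(0,-\hbar^{k+1}/k)$. Substituting $x'_i=\hbar^{-w_i}x_i$ gives \eqref{chi}. The brackets are
\begin{align*}
\{x'_i,x'_j\}_\pi&=\hbar^{k-w_i-w_j}\Lambda^{ij}+\tfrac1k\left(w_ix'_i\,\hbar^{d_j}R^j-w_jx'_j\,\hbar^{d_i}R^i\right),\\
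\{\hbar,x'_j\}_\pi&=-\tfrac1k\,\hbar^{d_j+1}R^j .
\end{align*}
If $k\geq r$, then every $d_i\geq0$. Only the term in $\Lambda^{ij}$ can then be singular, and $\{\hbar,x'_j\}_\pi$ is divisible by $\hbar$. By \eqref{chi}, $\chi$ extends smoothly, and the extension is a homomorphism by continuity.
\end{proof}
In particular, every $k\geq2r$ is admissible.

\subsection{Integration: criterion}
The leaves over $\hbar=0$ can be complicated, but their monodromy never needs to be computed.
\begin{lem}
\label{Dense}
Let $A$ be a Lie algebroid over $P$, and let $D\subseteq P$ be dense. Suppose that each point of $P$ has a neighborhood $U$ such that the nonzero elements of the groups $\mon_y(A)$, $y\in U\cap D$, are bounded away from $0$. Then $A$ is integrable.
\end{lem}
\begin{proof}
Fix a point of $P$, a coordinate ball around it, and a frame $a_i$ of $A$ over the ball. For $v=\sum v_ia_i(x)$, let $\Exp(v)$ be the $A$-path with constant coefficients $v_i$ that starts at $x$. Choose a smaller neighborhood $U$ and $\delta>0$ so that the following hold for $v$ in $\Op=\{v\in A\rvert_U\mid\abs v<\delta\}$:
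\begin{itemize}
\item $\Exp(v)$ stays over the ball, and $\Exp$ is a transversal as in (M2);
\item the vector field $\sum v_i\,\#a_i$ has Lipschitz constant less than $1$ on the ball;
\item $\lVert\ad_v\rVert<2\pi$ if $\#v=0$;
\item $\Op$ contains no nonzero monodromy over $D$.
\end{itemize}

Suppose that $0\neq v\in\mon_x(A)\cap\Op$. Then $\Exp(0_x)$ and $\Exp(v)$ lie in one leaf. Holonomy gives a diffeomorphism $\eta$, from a neighborhood of $0_x$ in $\Op$ to a neighborhood of $v$ in $\Op$, such that $\eta(0_x)=v$ and $\Exp\eta(w)$ is homotopic to $\Exp w$. Take $y\in D$ close to $x$. Then $v'=\eta(0_y)$ is nonzero, and $\Exp(v')$ is homotopic to the zero path at $y$.

The base path $c$ of $\Exp(v')$ is therefore a loop at $y$, so $\dot c$ has mean zero. It is also an integral curve of a vector field with Lipschitz constant $\ell<1$. Hence
\[
\max\abs{\dot c}\leq\max_{t,t'}\abs{\dot c(t)-\dot c(t')}\leq\ell\max\abs{\dot c},
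\]
and $c$ is constant. Thus $v'\in\g_y$, and its constant path is null-homotopic. It is central by the bound on $\ad$, so $v'\in\mon_y(A)$. This is a contradiction, and (M1) finishes the proof.
\end{proof}

\begin{lem}
\label{Compare}
Let $A'$ be a Lie algebroid over $P$, and let $D\subseteq P$ be a dense, open union of orbits. Let $\chi:A'\rvert_D\to A$ be a fiberwise injective homomorphism to an integrable Lie algebroid. Suppose that each point of $P$ has a neighborhood $U$ for which $\chi$ maps
\[
\{v\in A'\rvert_{U\cap D}\mid \#v=0,\ \abs v\leq1\}
\]
into a compact set. Then $A'$ is integrable.
\end{lem}
\begin{proof}
For $v\in\mon_y(A')$ with $y\in U\cap D$, the vector $\chi(v)$ lies over a fixed compact set, and $\abs{\chi(v)}\leq C\abs v$. Its constant path is null-homotopic. If $v$ is small enough, then $\chi(v)$ is central, so it vanishes by (M1). Hence $v=0$, and Lemma~\ref{Dense} applies.
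\end{proof}

\begin{thm}
\label{Criterion}
Let $M$ be a Jacobi manifold with a weighting of order $r$, and let $k$ be admissible. Suppose either that $k\geq r$, or that $M$ is Poisson and nondegenerate on a dense set. Then $\Hei_k(M)$ is integrable if and only if $M$ is contact integrable.
\end{thm}
\begin{proof}
If $\Hei_k(M)$ is integrable, then so is its open subset $\{\hbar>0\}$, which is the Poissonization.

Conversely, suppose that $J^1M$ is integrable. If $k\geq r$, then $\chi$ extends smoothly by Lemma~\ref{Frame}, so Lemma~\ref{Compare} applies with $D=M\times\R_*$. In the other case, take $D=M^\circ\times\R_*$, where $M^\circ$ is the nondegenerate locus. The kernel of the anchor over $D$ is spanned by $d\hbar$, and $\chi(d\hbar)=\hbar^{k+1}e_0$ extends smoothly. So Lemma~\ref{Compare} applies again.
\end{proof}

\subsection{Integration: construction}
In this subsection, $k\geq r$ is admissible, $P=\Hei_k(M)$, and $(\jac,\theta,\rho)$ is any contact groupoid integrating $M$. I first describe the pieces of the symplectic groupoid in terms of $\jac$.

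Over $\hbar\neq0$, take $\Gamma_*=\jac\times\R_*$, with multiplication induced from $\jac$ and
\[
\t(g,\hbar)=(\t g,\hbar),\qquad \s(g,\hbar)=(\s g,e^{-\rho(g)/k}\hbar),\qquad \omega=-d(\hbar^{-k}\theta).
\]
This is the symplectic groupoid of \cite[\S2]{c-z} and \cite[App.~A]{haw}, with $\hbar^k$ in place of $\hbar$. It integrates $(M\times\R_*,\pi)$, and $\hbar^{-k}\theta$ is multiplicative. The left-invariant vector field of $d(\hbar^{-k}f)$ is unchanged by rescaling $\hbar$, because its Hamiltonian has the same homogeneity as $\omega$. It therefore projects to $\jac$. This is the usual identification of the algebroid of $\jac$ with $J^1M$, and under it the projection $\Gamma_*\to\jac$ induces $\chi$.

Write covectors on $P$ as $\sum y'_i\,dx'_i+y'_0\,d\hbar$. Rescaling $\hbar$ at fixed $\chi$ is an automorphism of $T^*(M\times\R_*)$. By \eqref{chi}, it extends to the automorphism
\[
\kappa_u(x',y',\hbar)=(u^wx',u^dy',u^{-1}\hbar)
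\]
of $T^*P$, and $\chi\circ\kappa_u=\chi$.

All the weights are nonnegative. So on $T^*P\rvert_{\hbar=0}$ the action extends smoothly to $u=0$, and $\kappa_0$ is an idempotent endomorphism. Its image is a subalgebroid $\h$ over $N$, spanned by the $dx'_i$ with $w_i=k$. The map $\chi$ embeds $\h$ in $J^1M$. Let $H$ be the $\s$-simply connected groupoid of $\h$, and let
\[
\iota:H\to\jac
\]
be the immersion integrating this embedding. If $k>r$, then $\h=0$, $H=N$, and $\iota$ is the inclusion of the units over $N$.

Now fix $h\in H$ and a weighted chart around $p=\t(h)$. For $x$ near $p$ and small $y\in\R^{n+1}$, consider the left-invariant vector field on $\Gamma_*$ of the constant-coefficient form $\sum y_i\,dx'_i+y_0\,d\hbar$. Follow it for unit time from the unit at $(x,1)$, and let $\exp(x,y)$ be the projection of the endpoint to $\jac$. When $M$ is Poisson, this is simply the time-one flow of $\sum y_ie_i$ on $\jac$.

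Since $H$ is $\s$-connected, $h$ is reached from the unit at $p$ by the successive time-one flows of finitely many sections of $\h$, each compactly supported in a weighted chart. Such a section has the form $\sum_{w_i=k}a_i\,dx'_i$, where the $a_i$ are functions of the coordinates of weight zero. It is the restriction to $N$ of the smooth form $d(\hbar^{-k}f)$, where $f$ is $\sum a_ix_i$ times a cutoff function. Let $T_h:\jac\to\jac$ be the composite of the time-one left-invariant flows of the corresponding sections $j^1f$. It carries the unit at $p$ to $\iota(h)$. (If $k>r$, take $T_h$ to be the identity.)

\begin{definition}
Let $\phi_h(x,y)=T_h(\exp(x,y))$ for $(x,y)$ near $(p,0)\in\R^{2n+1}$. Give $x_i$ the weight $w_i$ and $y_i$ the weight $d_i$.
\end{definition}

\begin{thm}
\label{Construction}
The symplectic groupoid $\Gamma_*$ is the $\hbar\neq0$ part of a symplectic groupoid $\Gamma$ integrating $\Hei_k(M)$, with the following properties.
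\begin{enumerate}
\item For each $h\in H$ and each small enough neighborhood $V$ of $(p,0)$, $\phi_h$ is a chart $V\to\jac$. The map
\[
(x',y',\hbar)\mapsto\bigl(\phi_h(\hbar^wx',\hbar^dy'),\hbar\bigr)\in\Gamma_*
\]
extends across $\hbar=0$ to an open embedding $\EE(V)\to\Gamma$. These embeddings cover the $\hbar=0$ part of $\Gamma$.
\item The form $\hbar^{-k}\theta$ extends to a smooth, multiplicative symplectic potential on $\Gamma$.
\item $\Gamma$ is Hausdorff if and only if $\jac$ is Hausdorff and $\iota$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{Criterion}, $P$ has an $\s$-simply connected symplectic groupoid $\tilde\Gamma$. Let $\tilde\Gamma_0$ be its $\hbar=0$ part, which is also $\s$-simply connected. Integrating $\chi$ and the zoom action gives a homomorphism $X:\tilde\Gamma\to\jac$ and a smooth action $\kappa$ of $\R_*$ on $\tilde\Gamma$, with $X\circ\kappa_u=X$. Over $\hbar\neq0$, the map $q=(X,\hbar)$ is the canonical symplectic local diffeomorphism onto $\Gamma_*$.

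The map $(v,u)\mapsto\kappa_uv$ is a homomorphism from $T^*P\rvert_{\hbar=0}\times\R$ to $T^*P\rvert_{\hbar=0}$, where $\R$ carries the zero algebroid. Integrating it shows that the action on $\tilde\Gamma_0$ extends smoothly to $u=0$. Integrating the inclusion of $\h$ and the retraction onto $\h$ identifies $H$ with the image of $\kappa_0$. On $\tilde\Gamma_0$ we have $X=\iota\circ\kappa_0$.

\emph{Charts.} Let $\Exp(x',y',\hbar)\in\tilde\Gamma$ be the time-one flow, starting from the unit at $(x',\hbar)$, of the left-invariant vector field of $\sum y'_i\,dx'_i+y'_0\,d\hbar$. This map is $\kappa$-equivariant, and it is a local diffeomorphism along $y'=0$.

Let $\tilde T_h$ be the composite of the time-one left-invariant flows on $\tilde\Gamma$ of the forms $d(\hbar^{-k}f)$ used to define $T_h$. These forms are $\kappa$-invariant and $\chi$-related to the sections $j^1f$. So $\tilde T_h$ is an equivariant local diffeomorphism with $X\circ\tilde T_h=T_h\circ X$. It preserves $\t$, and it takes the unit at $p$ to $h$.

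Therefore $\tilde\phi_h=\tilde T_h\circ\Exp$ is an equivariant map, defined on an invariant open set. It preserves $\hbar$, takes $(p,0,0)$ to $h$, and is an open embedding on some neighborhood $W$ of that point. By Lemma~\ref{Zoom}, $\tilde\phi_h$ is defined on $\EE(V)$ and is an open embedding there, provided that $V$ is small.

By construction, $X\tilde\phi_h(x,y,1)=\phi_h(x,y)$. Applying $\kappa_u$ with $u=\hbar$ gives
\begin{equation}
\label{chart}
q\,\tilde\phi_h(x',y',\hbar)=\bigl(\phi_h(\hbar^wx',\hbar^dy'),\hbar\bigr)\qquad(\hbar\neq0).
\end{equation}
The left side is a local diffeomorphism, so $\phi_h$ is one too. Shrink $V$ so that $\phi_h$ is injective.

If $\gamma\in\tilde\Gamma_0$ and $\kappa_0\gamma=h$, then $\kappa_u\gamma\to h$ as $u\to0$. The image of $\tilde\phi_h$ is an invariant neighborhood of $h$, so it contains $\gamma$. In particular, these images cover $\tilde\Gamma_0$.

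\emph{Gluing.} Let $\Gamma$ be the disjoint union of the groupoids $\Gamma_*$ and $\tilde\Gamma_0$. Extend $q$ by the identity on $\tilde\Gamma_0$ to a surjective homomorphism $q:\tilde\Gamma\to\Gamma$. By \eqref{chart}, each $q\tilde\phi_h$ is injective on $\EE(V)$, and is an open embedding into $\Gamma_*$ where $\hbar\neq0$.

Near a point with $\hbar=0$, the transition between $q\tilde\phi_h$ and $q\tilde\phi_{h'}$ is $\tilde\phi_{h'}^{-1}\circ\tilde\phi_h$. So these maps and the charts of $\Gamma_*$ form an atlas, for which $q$ is a local diffeomorphism. The structure maps of $\Gamma$ are smooth because they lift locally to those of $\tilde\Gamma$. Its source fibers are those of $\Gamma_*$ and $\tilde\Gamma_0$, so they are connected and Hausdorff. The symplectic form descends because it does so on a dense set. This proves that $\Gamma$ integrates $P$, and it proves (1).

\emph{The potential.} Both $X$ and $\kappa$ descend to $\Gamma$. On $\Gamma_*$, we have $\kappa_u(g,\hbar)=(g,u^{-1}\hbar)$. So $\hbar\partial_\hbar$ extends to a smooth vector field on $\Gamma$, and
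\[
\hbar^{-k}\theta=\tfrac1k\,(\hbar\partial_\hbar)\inner\omega
\]
extends as well. It is multiplicative by continuity.

\emph{Separation.} Suppose that $\jac$ is Hausdorff and $\iota$ is injective. The map $(X,\hbar)$ separates any two points of $\Gamma$, unless both have $\hbar=0$ and the same image $h$ under $\kappa_0$. In that case both lie in the chart at $h$, so they are separated there.

Conversely, if $\Gamma$ is Hausdorff then so is $\jac$. Moreover, \eqref{chart} shows that $(\iota(h),\hbar)\to h$ as $\hbar\to0$, so $\iota(h)$ determines $h$.
\end{proof}

\begin{remark}
For the trivial weighting and $k=1$, the coordinates $x_i$, $y_i$, $y_0$ have weights $0$, $1$, $2$. The $\phi_h$ are then explosive charts for $(\jac,M,T^*M)$, and $\Gamma$ is Hawkins' double explosion. In general, property (2) means that $\Gamma$ is prequantized by the trivial line bundle with the trivial cocycle, just as in \cite[\S3.1]{haw}.
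\end{remark}

\section{Examples}
\label{Examples}
\subsection{Submanifolds}
Let $(M,\Pi)$ be contact integrable, and give the coordinates normal to a closed submanifold $N$ weight $1$. Then $\EE(M)$ is the deformation to the normal cone.

By Lemma~\ref{Frame}, $k=1$ is admissible exactly when $N$ is coisotropic. In this case $\h$ is the conormal algebroid, and $\Hei_1(M)$ is an integrable family joining $M$ to the linear Poisson structure on the normal bundle. If $N$ is a single zero of $\Pi$, this is the family $\hbar^{-1}\Pi(\hbar x')$ familiar from linearization problems. The value $k=2$ is admissible for every $N$.

\subsection{Families}
\label{Families}
Let $\sigma(s)$ be any smooth family of Poisson structures on $M$, with $s$ in a neighborhood $\Op$ of $0\in\R^b$. Give the $s_j$ weight $1$ on $M\times\Op$. Then $k=1$ is admissible, and $\Hei_1(M\times\Op)$ is the nonlinear family
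\begin{equation}
\label{unfolding}
\pi(t,\hbar)=\hbar\,\sigma(\hbar t).
\end{equation}
So this family is integrable if and only if $(M\times\Op,\sigma)$ is contact integrable, and then Theorem~\ref{Construction} gives its groupoid.

Every family $\pi(\hbar)$ with $\pi(0)=0$ is the slice $t=1$ of such a manifold, with $b=1$. When $\Gamma$ exists, its restriction to a slice is a presymplectic groupoid of the kind used in \cite[\S5.2]{haw}.

\subsection{The range of exponents}
\begin{thm}
\label{Sharp}
For any integers $1\leq k<r$, there is a contact integrable Poisson manifold $M$ with a weighting of order $r$, such that $k$ is admissible and $\Hei_k(M)$ is not integrable.
\end{thm}
\begin{proof}
Let $M=S^2\times S^2\times(-1,1)$, with the form $\epsilon_1+(1+t)\epsilon_2$ on the leaf at $t$. By (M3), the monodromy of the Poissonization is generated by $d(1/\hbar)$ and $d(t/\hbar)$. These are pointwise independent, so $M$ is contact integrable.

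Give $t$ weight $r$ and the other coordinates weight $0$. Since $t$ is a Casimir function, every $k$ is admissible. In $\Hei_k(M)$, we have $t=\hbar^rt'$, and the areas of the two spheres differ by $\hbar^{r-k}t'$. At $t'=0$ this gives the monodromy $\hbar^{r-k}dt'$. It is nonzero for $\hbar\neq0$ and tends to $0$ with $\hbar$, which violates (M1).
\end{proof}

\section{Other deformations}
\label{Other}
\begin{definition}
An \emph{$m$-parameter deformation} of $(M,\Pi)$ is a smooth family $\pi(t,\hbar)$ of Poisson structures on $M$, indexed by a connected open neighborhood $S$ of $0\in\R^{m-1}\times\R$, such that
\[
\pi(0,0)=0,\qquad \partial_\hbar\pi(0,0)=\Pi .
\]
It is \emph{integrable} if the Poisson manifold $M\times S$ is. Let $\mu(M,\Pi)$ be the least $m$ for which an integrable deformation exists, or $\infty$ if there is none.
\end{definition}

\subsection{Integrability}
First take $m=1$, and write $\pi(\hbar)=\hbar\,\sigma(\hbar)$ on $P=M\times S$. Let $B$ be the vector bundle over $P$ with local frames $\hbar^{-1}dx_i$, $\hbar^{-2}d\hbar$; this is Melrose's scattering cotangent bundle. The form $d\hbar$ is central for the Koszul bracket. For $\alpha,\beta\in\Omega^1(M)$, we have $\#(\hbar^{-1}\alpha)=\#_{\sigma(\hbar)}\alpha$ and
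\[
[\hbar^{-1}\alpha,\hbar^{-1}\beta]=\hbar^{-1}[\alpha,\beta]_{\sigma(\hbar)}+\pi'(\hbar)(\alpha,\beta)\,\hbar^{-2}d\hbar .
\]
So $B$ is a Lie algebroid. It equals $T^*P$ over $\hbar\neq0$, and it is isomorphic to $J^1M$ over $\hbar=0$. For the linear family, $B\cong J^1M\times\R$.

\begin{lem}
\label{Scattering}
If $B$ is integrable, then $P$ is integrated by a hypersurface in a double explosion of the groupoid of $B$.
\end{lem}
\begin{proof}
Let $\G$ be the $\s$-simply connected groupoid of $B$, and let $E\subset B$ be spanned by the $\hbar^{-1}dx_i$. By \cite[App.~B]{haw}, the double explosion $\EE(\G,P,E)$ is a Lie groupoid over $P\times\R$. Call the new coordinate $\lambda$. The algebroid has local frames $\lambda\hbar^{-1}dx_i$, $\lambda^2\hbar^{-2}d\hbar$.

Both $\lambda$ and $\hbar$ are constant on orbits, so the restriction to $\lambda=\hbar$ is a Lie groupoid, and its algebroid is $T^*P$. Its source fibers are those of $\G$ for $\hbar\neq0$, and are vector spaces for $\hbar=0$. It is therefore $\s$-simply connected, and hence symplectic.
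\end{proof}

For symplectic manifolds with nonzero periods, this accounts for every integrable deformation. The next result turns the necessary condition of \cite[Thm.~5.1]{haw} into a criterion, without assuming that $M$ is simply connected.
\begin{thm}
\label{Symplectic}
Let $(M,\Omega)$ be a connected symplectic manifold with $\Per(M)\neq0$. Let $\pi(\hbar)$ be a one-parameter deformation that is inverse to a symplectic form $\omega(\hbar)$ for $\hbar\neq0$. The following are equivalent.
\begin{enumerate}
\item The deformation is integrable.
\item $B$ is integrable.
\item $\Per(M)$ is discrete, and there is a smooth function $g>0$ on $S$ such that, for all $\gamma\in\pi_2(M)$ and $\hbar\neq0$,
\[
\hbar^2\frac{d}{d\hbar}\int_\gamma\omega(\hbar)=-g(\hbar)\int_\gamma\Omega .
\]
\end{enumerate}
\end{thm}
\begin{proof}
Call the left side $c_\gamma(\hbar)$. Since $\hbar\,\omega(\hbar)$ is smooth and equals $\Omega$ at $0$, $c_\gamma$ is smooth on $S$, with $c_\gamma(0)=-\int_\gamma\Omega$. By (M3), the monodromies over $\hbar\neq0$ are $c_\gamma\,\hbar^{-2}d\hbar$. So (3) implies (2) by Lemma~\ref{Dense}, and (2) implies (1) by Lemma~\ref{Scattering}.

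Assume (1). By (M1), the zero set of each $c_\gamma$ is both open and closed in $S\smallsetminus\{0\}$. So on each side of $0$, the homomorphism $\gamma\mapsto c_\gamma(\hbar)$ has a kernel $K$ independent of $\hbar$, and its image is cyclic. By continuity, $\Omega$ integrates to zero on $K$. Thus $\Per(M)$ is a nonzero, torsion-free quotient of the cyclic group $\pi_2(M)/K$. It follows that $\Per(M)$ is cyclic, and that $K$ is exactly the kernel of $\gamma\mapsto\int_\gamma\Omega$. Now take $g=c_\gamma/c_\gamma(0)$, where $\gamma$ generates $\pi_2(M)/K$.
\end{proof}
\begin{remark}
The assumption $\Per(M)\neq0$, which is implicit in the proof of \cite[Thm.~5.1]{haw}, is necessary. On $T^*S^2$, the forms $\hbar^{-1}\omega_{\mathrm{can}}+\hbar\,\epsilon$ give monodromy $\Z\,d\hbar$ over $\hbar\neq0$. This deformation is integrable, but $B$ is not.
\end{remark}

With more parameters, there is still a bound on the rank of the periods.
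\begin{lem}
\label{Rank}
If $L$ is an open leaf of $(M,\Pi)$, then $\rk\Per(L)\leq\mu(M,\Pi)$.
\end{lem}
\begin{proof}
Let $\pi$ be an integrable $m$-parameter deformation, and let $\Omega$ be the symplectic form of $L$. Suppose that $\gamma_0,\dots,\gamma_m\in\pi_2(L,x)$ have $\Z$-independent areas. Choose a connected open set $U$, with compact closure in $L$, that contains representatives of them.

The set $S_U$ of parameters $s$ for which $\pi(s)$ is nondegenerate on $\bar U$ is open. It contains a segment $I=\{0\}\times(0,\delta)$. For each integer combination $\gamma$ of the $\gamma_j$, let $a_\gamma$ be its area, as a function on $S_U$. By (M3), $da_\gamma(s)$ is a monodromy at $(x,s)$.

A discrete subgroup of $T^*_sS$ has rank at most $m$. So $da_\gamma$ vanishes at some point of $I$ for a nontrivial combination $\gamma$. By (M1), the zero set of $da_\gamma$ is open and closed, so $a_\gamma$ is constant on $I$. However, $\hbar\,a_\gamma(0,\hbar)\to\int_\gamma\Omega\neq0$ as $\hbar\to0$. This is a contradiction.
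\end{proof}

\begin{cor}
\label{Corank zero}
Suppose that the nondegenerate locus $M^\circ$ of $\Pi$ is dense, and that $H_0(M^\circ;\Z)$ and $H_2(M^\circ;\Z)$ are finitely generated. Then $\mu(M,\Pi)=1$ if and only if $M$ is contact integrable.
\end{cor}
\begin{proof}
If $M$ is contact integrable, then the linear family is integrable. Conversely, suppose that $\mu=1$. Each of the finitely many open leaves $L$ has a finitely generated period group of rank at most $1$, which is therefore discrete. By (M3), the monodromy of $J^1M$ over $L$ is $\Per(L)\,j^11$. Lemma~\ref{Dense} now shows that $J^1M$ is integrable.
\end{proof}
This applies to all compact log symplectic manifolds, and to all generically nondegenerate, real analytic Poisson structures on compact manifolds.

\subsection{Several Planck constants}
Let $(M,\Pi)$ be compact, and let $\beta=(\beta_1,\dots,\beta_b)$ be closed $2$-forms with integer periods on spheres. For $s$ in a small ball $\Op\subset\R^b$, the bundle map
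\[
\Psi_s\xi=\xi-(\#_\Pi\xi)\inner(s\cdot\beta)
\]
of $T^*M$ is invertible. The \emph{gauge transform} $\sigma(s)$ is defined by $\#_{\sigma(s)}\circ\Psi_s=\#_\Pi$. It is a Poisson structure, and $\Psi_s$ is an isomorphism between the cotangent algebroids of $\Pi$ and $\sigma(s)$ \cite{s-w}.

The family \eqref{unfolding} is now a $(b+1)$-parameter deformation of $(M,\Pi)$. Its slice $t=0$ is exactly $\Hei(M,\Pi)$. Define
\[
\mon^\beta_x=\Bigl\{v\in\mon_x(J^1M)\Bigm|\exp v=\partial\gamma\text{ for some $\gamma$ with }\textstyle\int_\gamma\beta=0\Bigr\}.
\]
\begin{thm}
\label{Gauge}
This deformation is integrable if and only if the groups $\mon^\beta_x$ are locally uniformly discrete. In that case it is integrated by the explosion of Theorem~\ref{Construction}.
\end{thm}
\begin{proof}
By Section~\ref{Families}, I need to decide when $J^1(M\times\Op)$ is integrable. This algebroid is a family over $\Op$. Its member at $s$ is the central extension of the cotangent algebroid of $\sigma(s)$ by the cocycles $\partial_{s_j}\sigma$ and $-\sigma$. The definition of $\sigma$, and its derivative with respect to $s_j$, give
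\[
\Psi_s^*\sigma=\Pi+\#_\Pi^*(s\cdot\beta),\qquad \Psi_s^*(\partial_{s_j}\sigma)=-\#_\Pi^*\beta_j .
\]
After an $s$-dependent linear change of the central coordinates, we obtain $J^1(M\times\Op)\cong A\times\Op$. Here $A$ is the central extension of $J^1M$ by the cocycles $\#^*\beta_j$.

The algebroid $A$ is the fiber product, over $TM$, of $J^1M$ with the central extension of $TM$ by $\beta$. By naturality, its monodromy homomorphism is $\gamma\mapsto(\partial\gamma,\pm\int_\gamma\beta)$. The second component lies in $\Z^b$. So the sufficiently small elements of $\mon_x(A)$ are precisely the small elements of $\mon^\beta_x$, and (M1) gives the result.
\end{proof}
For $b=0$, this is Hawkins' criterion. If the $\beta_j$ span $H^2(M;\R)$, then the condition involves only those spheres that are null-homologous in $M$ over $\R$.

\begin{thm}
\label{Count}
For any compact, connected symplectic manifold $(M,\Omega)$,
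\[
\mu(M,\Omega^{-1})=\max\bigl(1,\rk\Per(M)\bigr).
\]
The minimum is attained by a deformation that contains $\Hei(M,\Omega^{-1})$ as a Poisson submanifold.
\end{thm}
\begin{proof}
The lower bound is Lemma~\ref{Rank}. If $\Per(M)=0$, take $b=0$ in Theorem~\ref{Gauge}. Otherwise, $\Per(M)$ is finitely generated because $H_2(M;\Z)$ is, so it has a basis $\lambda_1,\dots,\lambda_m$. Write
\[
\int_\gamma\Omega=\sum_jn_j(\gamma)\lambda_j .
\]
Each homomorphism $n_j:\pi_2(M)\to\Z$ vanishes on the spheres that are rationally null-homologous. It therefore extends to a linear functional on $H_2(M;\mathbb Q)$, and so it is given by integrating a closed $2$-form $\beta_j$.

Take $\beta=(\beta_1,\dots,\beta_{m-1})$. Then $\mon^\beta_x=\Z\lambda_m\,j^11$ at every point. By Theorem~\ref{Gauge}, the $m$-parameter deformation with symplectic forms $\hbar^{-1}\Omega+t\cdot\beta$ is integrable.
\end{proof}
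\begin{remark}
The nonintegrable Fibonacci family on $S^2\times S^2$ in \cite[\S5.2]{haw} is a curve in a two-parameter deformation of this kind.
\end{remark}

Compactness alone does not make $\mu$ finite. The next example is a compact Poisson version of an example of M\u{a}rcu\c{t} recorded in \cite{a-a}.
\begin{thm}
\label{Infinite}
There is a Poisson structure on $T^3\times\R P^3$ with $\mu=\infty$.
\end{thm}
\begin{proof}
Let $Y\subset T^3$ be the complement of a convergent sequence of distinct points on a line segment, together with its limit. Small spheres around the points of the sequence are linearly independent in $H_2(Y;\R)$. Indeed, each is detected by an arc from its center to the limit point. By de~Rham's theorem, there is a closed $2$-form $\beta$ on $Y$ whose periods on these spheres are $\Z$-independent.

Give $T^*Y=Y\times\R^3$ the symplectic form $\sum dq_i\wedge dp_i+\beta$. Choose $f\in C^\infty(T^3)$, positive on $Y$, that vanishes on the complement so rapidly that $f^2\beta$ extends smoothly. In the coordinates $p'=fp$, the brackets are, up to sign conventions, $\{q_i,q_j\}=0$ and
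\[
\{q_i,p'_j\}=f\delta_{ij},\qquad \{p'_i,p'_j\}=\pm f^2\beta_{ij}+p'_i\,\partial_jf-p'_j\,\partial_if .
\]
These extend smoothly to $T^3\times\R^3$. The vector fields $\partial/\partial p'_i$ and $p'_l\,\partial/\partial p'_i$ extend to $\R P^3$, so the Poisson structure extends to $T^3\times\R P^3$. The open leaf containing $T^*Y$ has a period group of infinite rank, and Lemma~\ref{Rank} applies.
\end{proof}

\subsection{Corank one}
Corollary~\ref{Corank zero} does not survive the presence of a single transverse direction. In both of the following examples, I label $\pi_2(S^2\times S^2)$ by $(p,q)\in\Z^2$ and write $c=p+\alpha q$.

\begin{thm}
\label{Corank one}
Let $\alpha>1$ be irrational. The Poisson structure
\[
\Pi=\sin t\,\bigl(\epsilon_1^{-1}+\alpha^{-1}\epsilon_2^{-1}\bigr)
\]
on $S^2\times S^2\times S^1$ has neither a symplectic groupoid nor a contact groupoid. Nevertheless, the deformation
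\[
\pi(\hbar)=\hbar\sin t\,\bigl(\epsilon_1^{-1}+(\alpha+\hbar\cos t)^{-1}\epsilon_2^{-1}\bigr),\qquad\abs\hbar<1,
\]
is integrable.
\end{thm}
\begin{proof}
Where $\sin t\neq0$, the monodromy groups of $\Pi$ and of its Poissonization are $\Z+\alpha\Z$ times $d(1/\sin t)$ and $d(1/[\hbar\sin t])$, respectively. These are not discrete at generic points.

In the deformation, where $\hbar\sin t\neq0$, the class $(p,q)$ has area $c/(\hbar\sin t)+q\cot t$. Its monodromy is
\[
-\frac{c}{\hbar^2\sin t}\,d\hbar-\frac{c\,\hbar^{-1}\cos t+q}{\sin^2t}\,dt .
\]
Suppose that both coefficients have absolute value less than $\frac12$. The first gives $\abs c<\frac12\hbar^2$, and the second then gives $\abs q<1$. So $q=0$, and hence $p=c=0$. Lemma~\ref{Dense} completes the proof.
\end{proof}

Finally, the integrability of a family can depend upon more than the rationality of its periods.
\begin{thm}
\label{Diophantine}
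Let $\alpha>0$ be irrational. The deformation
\[
\pi(\hbar)=\hbar\,\bigl(t^{-1}\epsilon_1^{-1}+(\alpha t+\hbar^2)^{-1}\epsilon_2^{-1}\bigr)
\]
on $S^2\times S^2\times(1,2)$ is integrable if and only if the positive values of $q(p+\alpha q)$, for $p,q\in\Z$, are bounded away from $0$.
\end{thm}
\begin{proof}
For $\hbar\neq0$, the class $(p,q)$ has area $ct/\hbar+q\hbar$, and monodromy
\[
v=\frac c\hbar\,dt+\left(q-\frac{ct}{\hbar^2}\right)d\hbar .
\]
These vectors form a smoothly varying lattice over $\hbar\neq0$. By (M1) and Lemma~\ref{Dense}, integrability fails exactly when there is a sequence of nonzero $v$ tending to $0$, with $\hbar\to0$ and with $t$ converging in $(1,2)$.

Along such a sequence, $q\neq0$ eventually, since $q=0$ would give $\abs{c/\hbar}\geq\abs\hbar^{-1}$. Then $ct/\hbar^2=q(1+o(1))$. So $qc>0$, and $qc=t\,(c/\hbar)^2(1+o(1))\to0$.

Conversely, suppose that $qc\to0$ through positive values. Take $t=\frac32$ and $\hbar^2=ct/q$, which tends to $0$. Then $v=(c/\hbar)\,dt$ is nonzero, and $(c/\hbar)^2=qc/t\to0$.
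\end{proof}
This family is thus integrable when $\alpha$ is the golden ratio, but not when $\alpha=\sum_j10^{-j!}$.

\end{document}
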